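\documentclass[a4paper]{article}
\usepackage{a4wide,amsthm,amsmath,amssymb,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setenumerate{label={\normalfont(\roman*)}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OP}{O_{\scriptscriptstyle\Prob}}
\newcommand{\oP}{o_{\scriptscriptstyle\Prob}}
\newcommand{\TP}{\Theta_{\scriptscriptstyle\Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\cl}{\mathscr{C}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Percolation on networks with arbitrary communities:\\
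the Erd\H{o}s--R\'enyi transition is the sharpest possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bond percolation on the hierarchical configuration model with no restriction on the number, sizes or shapes of the communities, and no moment condition on the degrees. We show that one scalar equation determines the size of the giant cluster, the location of the critical window and the order of the critical clusters. It follows that the Erd\H{o}s--R\'enyi exponents are extremal. For \emph{every} graph on $N$ vertices with an added random perfect matching, and every retention probability bounded away from $0$ and $1$, the largest cluster is deterministic up to an error $O(N^{2/3})$ and the second largest has size $O(N^{2/3})$. The density of the giant is Lipschitz in the retention probability, and the critical window is never narrower than order $N^{-1/3}$. These bounds are optimal and uniform over all graphs. We also characterize the community structures whose critical clusters have size of order $N^{2/3}$.
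\end{abstract}

\section{Introduction}
Many networks consist of communities joined by comparatively unstructured long-range edges. The hierarchical configuration model (HCM) \cite{hcm} describes such networks. One prescribes the communities, attaches half-edges to their vertices, and pairs the half-edges at random. A basic question is how far the communities can change the percolation phase transition.

Van der Hofstad, van Leeuwaarden and Stegehuis \cite{meso} proved that the critical clusters have the Erd\H{o}s--R\'enyi scaling limit when the communities are small and the inter-community degrees have a finite third moment. They also found that percolation inside the communities narrows the critical window. Their work leaves open what happens when communities are large or the third moment diverges.

Here we allow the communities to form any graph at all. They may be lattices, trees or dense graphs, they may live on many scales, and there may be only one of them. In particular, the model contains an arbitrary graph with an added random matching. There is no common scaling limit in this generality. The communities may also be critical or supercritical themselves, so that they contain large random clusters about which little is known.

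We show that the transition is nevertheless governed by a single equation. It involves only the law of the number of half-edges that a typical half-edge can reach inside its own community. The equation gives the largest cluster up to an explicit error, and it yields a parameter $\Lambda$ that tends to $0$ precisely below the critical window and to $\infty$ precisely above it.

We then use the equation to find the limits of what communities can do. They can shrink the critical clusters, and we give examples of maximal degree four for every exponent in $(1/2,2/3)$. In the other direction there is no room. If every vertex has an inter-community edge, then no community structure gives larger critical clusters, a steeper giant or a narrower window than in the Erd\H{o}s--R\'enyi graph, apart from constant factors.

\paragraph*{Notation.}
All objects depend on an index $n\to\infty$, which we suppress. We write $X=\OP(a)$ if $X/a$ is tight, $X=\TP(a)$ if $a/X$ is tight as well, and $X=\oP(a)$ if $X/a\to0$ in probability. An event holds w.h.p.\ if its probability tends to one. The letters $c,C$ denote positive constants that depend only on the number $\eps$ in Condition~\ref{cond}. Inequalities are claimed for large $n$.

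\subsection{Detailed model description}
Let $G$ be a finite graph, whose connected components are the communities. Vertex $v$ carries $d_v\ge0$ inter-community half-edges, and $\ell=\sum_vd_v$ is even. The HCM is the multigraph obtained by adding to $G$ a uniform pairing of the half-edges. Percolation retains each edge, of either type, independently with probability $\pi\in(0,1]$. Probabilities refer to both the pairing and the percolation.

We measure clusters by weights $0\le w_v\le d_v$, put $w(\cl)=\sum_{v\in\cl}w_v$, and list the clusters $\cl_1,\cl_2,\dots$ by decreasing weight. The choice $w=d$ counts half-edges. If all $d_v\ge1$, the choice $w\equiv1$ counts vertices. Some such restriction is needed, since nothing can be said about a community without half-edges.

A \emph{local cluster} is a component formed by the retained edges of $G$ alone. Choose a half-edge uniformly, and let $K$ be the number of other half-edges in its local cluster. We assume only the following.

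\begin{condition}[Non-degeneracy]\label{cond}
We have $\pi\ell\to\infty$ and $\pi\,\Prob(K\ge1)\le1-\eps$ for a fixed $\eps\in(0,1)$.
\end{condition}

The inequality holds for all $G$ and $d$ when $\pi\le1-\eps$. It also allows $\pi=1$ when a positive fraction of the half-edges are alone in their community. It excludes a union of long cycles, which has several macroscopic components.

For $h\in[0,1]$, define
\begin{equation}
\varphi(h)=\Prob(\Bin(K,h)\ge1),\qquad b(h)=\Prob(\Bin(K,h)\ge2).
\end{equation}
Let $h_*\in(0,1)$ be the solution of
\begin{equation}\label{eq:state}
h=\pi\varphi(h)+\frac{\pi}{\ell h}.
\end{equation}
It exists and is unique, because $1/\pi-\varphi(h)/h-1/(\ell h^2)$ increases strictly from $-\infty$ to a positive value. Without its last term, \eqref{eq:state} is the usual equation for survival of a branching process. The last term accounts for the finite size of the network.

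Mark each half-edge independently with probability $h$, and let $m(h)$ be the expected weight of the local clusters that contain a mark. Our results are stated in terms of
\begin{equation}
M=m(h_*),\qquad \Xi=\frac{\ell h_*}{\pi},\qquad \Lambda=\ell h_*b(h_*),\qquad \Delta=\frac{\Xi}{\sqrt{1+\Lambda}}.
\end{equation}
Thus $\Lambda$ is the expected number of marks that share their local cluster with at least two other marks.

\subsection{Results on cluster sizes}

\begin{theorem}\label{thm:size}
Under Condition~\ref{cond},
\begin{equation}\label{eq:main}
\big(w(\cl_1)-M\big)^2+\sum_{j\ge2}w(\cl_j)^2=\OP(\Delta^2),
\qquad\text{and}\qquad \Delta\le C(\ell^2/\pi)^{1/3}.
\end{equation}
\end{theorem}

Since this holds along every sequence of models, the tightness is uniform in $G$, $d$, $w$ and $\pi$.

\subsection{Results on the critical window}
The phases can be defined without reference to a model. Let $R=(\sum_jw(\cl_j)^2)^{1/2}$. Below the window the largest cluster makes a negligible contribution to $R$, and above the window it accounts for almost all of $R$. The next theorem identifies both phases.

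\begin{theorem}\label{thm:window}
Assume Condition~\ref{cond}, $\pi\ge\eps$ and $w=d$. Then $R=\TP(\Xi)$, and the following hold.
\begin{enumerate}
\item $w(\cl_1)/R\to0$ in probability if and only if $\Lambda\to0$.
\item $w(\cl_1)/R\to1$ in probability if and only if $\Lambda\to\infty$. In that case $w(\cl_1)/M\to1$ in probability.
\item If $\Lambda\asymp1$, then $w(\cl_1)$ is $\OP(\Xi)$ but is not $\oP(\Xi)$ along any subsequence, and $\sum_{j\ge2}w(\cl_j)^2=\TP(\Xi^2)$.
\end{enumerate}
\end{theorem}

Both $h_*$ and $\Lambda$ increase with $\pi$. The critical window is therefore the range of $\pi$ in which $\Lambda\asymp1$. If the $d_v$ are positive and bounded, then half-edge counts and vertex counts are comparable, so that the same characterization holds for vertex counts.

\begin{corollary}\label{cor:ER}
Under the assumptions of Theorem~\ref{thm:window}, let $\Lambda\asymp1$. Then $\Xi\asymp\ell^{2/3}$ if and only if $\E[(K\wedge\ell^{1/3})^2]=O(1)$. If this expectation tends to infinity, then $\Xi=o(\ell^{2/3})$.
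\end{corollary}

Our last theorem bounds the speed of the transition.

\begin{theorem}\label{thm:speed}
Let $d_v\ge1$ for all $v$, and let $\ell\to\infty$. Uniformly in $G$, $d$, $w$ and $\pi\in[\eps,1-\eps]$,
\begin{equation}
0\le\frac{dM}{d\pi}\le C\ell,\qquad 0\le\frac{d}{d\pi}\log(1+\Lambda)\le C\ell^{1/3}.
\end{equation}
\end{theorem}

Taking $d\equiv w\equiv1$ in Theorems~\ref{thm:size} and~\ref{thm:speed} gives the result announced in the abstract.

\begin{corollary}\label{cor:matching}
Add a uniform perfect matching to an arbitrary graph on $N$ vertices, $N$ even. For $\pi,\pi'\in[\eps,1-\eps]$,
\begin{equation}
|\cl_1|=M(\pi)+\OP(N^{2/3}),\qquad |\cl_2|=\OP(N^{2/3}),\qquad |M(\pi)-M(\pi')|\le CN|\pi-\pi'|.
\end{equation}
Every subinterval of $[\eps,1-\eps]$ on which $1+\Lambda$ doubles has length at least $cN^{-1/3}$.
\end{corollary}

\subsection{Discussion}
\paragraph*{Optimality.}
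The orders $\ell^{2/3}$, $\ell$ and $\ell^{1/3}$ in Theorems~\ref{thm:size} and~\ref{thm:speed} are attained by random regular graphs \cite{NP}, and by communities of bounded size \cite{meso}. For instance, let $G$ have no edges and $d\equiv3$. At $\pi=\frac12(1+\lambda\ell^{-1/3})$, equation \eqref{eq:state} gives $\Lambda\to x^3$, where $x>0$ solves $x^3-2\lambda x^2=1$. This is the familiar window.

Expansion alone does not give Corollary~\ref{cor:matching}. For every $\alpha<1$ there are bounded-degree expanders whose second largest percolation cluster has size at least of order $N^\alpha$ \cite{KLS}.

\paragraph*{When do communities matter?}
By Corollary~\ref{cor:ER}, the sizes of the communities play no direct role under percolation. What matters is the second moment of $K$, truncated at the scale $\ell^{1/3}$. A single macroscopic community may leave the exponent $2/3$ unchanged, and a community of maximal degree three may change it (Example~\ref{ex:tree}).

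\paragraph*{Earlier work.}
For the configuration model, where $G$ has no edges, the window was located by Hatami and Molloy \cite{HM} under a bound on the maximal degree. Van der Hofstad, Janson and Luczak \cite{HJL} sharpened this and found the barely supercritical giant under a bounded second moment. Scaling limits are known for several classes of degree sequences \cite{Riordan,D1,D2,D3}. Clancy \cite{Clancy} obtained scaling limits for an HCM with heavy tails, in which the communities come from a configuration model and only the inter-community edges are percolated. These papers give finer information than we do, on narrower classes of models.

Percolation on a graph with random shortcuts has been studied for particular base graphs, such as the cycle \cite{TV,Bec}. Janson and Spencer \cite{JS} add random edges to a given initial graph and estimate the giant through moments of its component sizes. For an arbitrary graph with a random matching, Hermon, Sly and Sousi \cite{HSS} proved a universality theorem for random walk. We know of no earlier description of the near-critical percolation clusters in that generality.

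\paragraph*{Method.}
We use Janson's explosion of half-edges \cite{Janson} and a variant of the continuous-time exploration of Janson and Luczak \cite{JL}. The main difficulty is that the local clusters are random and dependent. We view the rings of the exploration clocks as a ghost field, and prove a variance bound that holds on every graph (Lemma~\ref{lem:var}). Its proof follows the last-pivotal-edge argument of Aizenman and Barsky \cite{AB}. Our exploration also waits between components. The accumulated waiting time acts as a second ghost field, which controls all clusters other than the largest. This is a quantitative form of Aldous's size-biased ordering \cite{Aldous}.

\paragraph*{Outline.}
Section~\ref{sec:size} proves Theorem~\ref{thm:size}. Section~\ref{sec:loc} proves Theorem~\ref{thm:window} and Corollary~\ref{cor:ER}. Section~\ref{sec:speed} proves Theorem~\ref{thm:speed} and ends with an example.

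\section{Proof of the bounds on the cluster sizes}\label{sec:size}

\subsection{Explosion and a variance bound}
Put $r=\sqrt\pi$. Replace each half-edge by a new vertex, called a \emph{terminal}, which is attached to the owner of the half-edge with probability $r$, independently. Pair the terminals uniformly, and retain all of these pairs. An inter-community edge is then present exactly when both of its terminals are attached. So the components of this \emph{exploded graph} induce the percolation clusters on $G$.

Let $\omega$ record the retained edges of $G$ and the attachments. A \emph{block} is a component of $\omega$ that contains a terminal. Let $k_1,k_2,\dots$ be the numbers of terminals in the blocks, and let $K'$ be the number of other terminals in the block of a uniform terminal. Then $K'$ is zero with probability $1-r$, and is distributed as $\Bin(K,r)$ otherwise. Define
\begin{equation}
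\psi(u)=r\varphi(ru)-u,\qquad \beta(u)=rb(ru),\qquad V(u)=\ell\Big(\frac{\beta(u)}{u}+u\Big).
\end{equation}
For $u\le1$ we have $\psi(u)=\Prob(\Bin(K',u)\ge1)-u$ and $\beta(u)=\Prob(\Bin(K',u)\ge2)$. We write $\psi_\omega,\beta_\omega,V_\omega$ for the same quantities with probabilities conditioned on $\omega$. Finally, let
\begin{equation}
\sigma=h_*/r,\qquad \Gamma=1+\Lambda,\qquad \delta=\sigma/\sqrt\Gamma,\qquad\text{so that}\qquad \Xi=\ell\sigma/r,\quad \Delta=\ell\delta/r.
\end{equation}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The function $\psi$ is concave, $\psi(0)=0$ and $(\psi(u)/u)'=-\beta(u)/u^2$. Also $\beta(u)$ is nondecreasing and $\beta(u)/u^2$ is nonincreasing. The same holds for $\psi_\omega$ and $\beta_\omega$.
\item We have $\psi(\sigma)=-1/(\ell\sigma)$, $\Lambda=\ell\sigma\beta(\sigma)$ and $-\psi'(\sigma)=1/(\ell\delta^2)\le1$. Moreover, $\sigma\le(1-\eps/3)\wedge2r$.
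\item We have $u^2\le C\big(r\beta(u)+u|\psi(u)|\big)$ for $u\in[0,1]$.
\item We have $\ell\delta^3\le C$, $\Delta\le C(\ell^2/\pi)^{1/3}$ and $V(\sigma)\le C(\Lambda+\sigma)/\sigma^2\le C/\delta^2$. Also $V(su)\le(s\vee s^{-1})V(u)$ for $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\varphi(h)=1-\E(1-h)^K$, the identity $b=\varphi-h\varphi'$, and
\begin{equation}\label{eq:series}
\varphi(h)=\sum_{j\ge1}h(1-h)^{j-1}\Prob(K\ge j),\qquad b(h)=\sum_{j\ge2}(j-1)h^2(1-h)^{j-2}\Prob(K\ge j),
\end{equation}
together with the same formulas for $K'$.

The identities in (ii) follow from \eqref{eq:state} and (i), and $\psi'\ge-1$. In particular $\ell\sigma^2\ge\Gamma\ge1$. With $\rho=\Prob(K\ge1)$ we get $\sigma=r\varphi(h_*)+1/(\ell\sigma)\le r\rho+\ell^{-1/2}$. Now use $r\rho\le\sqrt{1-\eps}$ and $r^2\ell\to\infty$.

For (iii), let $a_k=1-(1-h)^k$. Consider two independent sequences of $k$ trials with success probability $h$, and compare the times of their first successes. This gives $a_k^2\le2\Prob(\Bin(k,h)\ge2)+ha_k$. Jensen's inequality, conditionally on $K\ge1$, then yields
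\[
b(h)\ge\tfrac12\varphi(h)\big(\varphi(h)-\rho h\big).
\]
If $\psi(u)\le-\eps u/2$, then (iii) is clear. Otherwise $\varphi(ru)\ge(1-\eps/2)u/r$. Since $\pi\rho\le1-\eps$, we obtain $r\beta(u)=\pi b(ru)\ge\eps u^2/8$.

At $u=\sigma$, part (iii) gives $\ell\sigma^3\le C(r\Lambda+\sigma)\le Cr\Gamma$. This bounds $\ell\delta^3$ and $V(\sigma)=(\Lambda+\ell\sigma^3)/\sigma^2$. It also gives $\Delta^2\le C\ell/(r\sigma)$. Together with $\Delta^2\le\ell^2\sigma^2/\pi$, this implies $\Delta^6\le C\ell^4/\pi^2$. The last claim follows from (i).
\end{proof}

For $k\ge2$ we have $\Prob(\Bin(k,h)\ge2)\asymp(1\wedge hk)^2$. Consequently,
\begin{equation}\label{eq:moment}
\E\big(1\wedge h(K+1)\big)^2\asymp b(h)+h^2,\qquad \sum_ik_i(1\wedge uk_i)^2\le CuV_\omega(u).
\end{equation}

The next lemma is our only input about percolation inside the communities in the proofs of Theorems~\ref{thm:size} and~\ref{thm:window}.

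\begin{lemma}\label{lem:var}
Take any finite graph with half-edges and weights $w\le d$, and retain its edges independently with arbitrary probabilities. Mark each half-edge independently with probability $h$. The weight $W$ of the local clusters that contain a mark satisfies $\Var W\le C\ell(b(h)/h+h)$.
\end{lemma}

\begin{proof}
Add a ghost vertex $g$. Regard each half-edge as an edge to $g$, which is open when it is marked. The BK inequality \cite{BK} says that the probability that two increasing events occur on disjoint sets of edges is at most the product of their probabilities. Hence the covariance of the events $\{v\leftrightarrow g\}$ and $\{v'\leftrightarrow g\}$ is at most the probability that both occur, but not through edge-disjoint paths. By Menger's theorem, a single open edge then separates both $v$ and $v'$ from $g$.

The vertex sets cut off from $g$ by single edges that separate $v$ from $g$ are nested. Let $P_v$ be the largest of them. Put $P_v=\varnothing$ if there is no such edge or if $v\not\leftrightarrow g$. Writing $d(P_v)$ for the number of half-edges of $P_v$, we have shown that
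\[
\Var W\le\sum_vw_v\,\E[d(P_v)].
\]

Condition on the retained edges, and suppose that the local cluster of $v$ has $k$ half-edges. Write the marks as the union of two independent sets, each of density $h_1\in[h/2,h]$. The event that only the second set meets the cluster contributes at most $k\me^{-hk/2}(1\wedge hk)$ to the mean of $d(P_v)$.

The first set meets the cluster with probability at most $1\wedge hk$. Condition on this set, and choose one of its marks $z$ in the cluster. If $P_v$ is nonempty, it is either the whole cluster or the side of $v$ of a bridge between $v$ and $z$. In both cases it has no mark other than $z$. These candidates for $P_v$ are nested and do not depend on the second set. If $d(P_v)\ge s$, then the second set misses the smallest candidate with at least $s$ half-edges, except possibly at $z$. This has probability at most $(1-h_1)^{s-1}$. So the conditional mean of $d(P_v)$ is at most $k\wedge(2/h)$.

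In total, the mean of $d(P_v)$ given the retained edges is at most $C(1\wedge hk)^2/h$. Sum over $v$, and use $w\le d$ and \eqref{eq:moment}.
\end{proof}

\subsection{Exploration process}
Given $\omega$, we generate the pairing in continuous time. Each terminal is sleeping, active or paired. Initially all terminals are sleeping.

\begin{algorithm}
Repeat the following until all terminals are paired.
\begin{enumerate}
\item \emph{Idle.} If no terminal is active, then each sleeping terminal rings at rate one. At the first ring, all terminals in the block of the ringing terminal become active.
\item \emph{Busy.} Otherwise select an active terminal $x$. Every other unpaired terminal rings at rate one. The first to ring is paired with $x$. If it was sleeping, the other terminals of its block become active.
\end{enumerate}
\end{algorithm}

The resulting pairing is uniform, and each busy period explores one component of the exploded graph. We index the process by $u=1-\me^{-t}$, where $t$ is real time. Throughout, $u\le1-\eps/4$. In both states a sleeping block $i$ wakes at rate $k_i$. So, given $\omega$, the waking times $T_i$ are independent, with $\Prob(T_i>u\mid\omega)=(1-u)^{k_i}$. Thus the blocks awake at $u$ are distributed as the blocks hit by independent marks of density $u$ on the terminals.

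Let $A(u)$ and $S(u)$ be the numbers of active and sleeping terminals. Let $W(u)$ be the weight of the blocks that have woken up, and let $\iota(u)$ be the amount of real time spent idle. Define
\[
X(u)=\ell(1-u)^2-S(u),\qquad F(u)=X(u)-\E[X(u)\mid\omega].
\]

\begin{lemma}\label{lem:expl}
We have
\begin{equation}\label{eq:A}
A(u)=X(u)+\ell(1-u)^2\big(\me^{2\iota(u)}-1\big)+\xi(u),
\end{equation}
where $|\xi|\le\xi^*$ for a nondecreasing process $\xi^*$ with $\E[\xi^*(u)^2\mid\omega]\le C\ell u$. Furthermore,
\begin{gather}
\E[X(u)\mid\omega]=\ell(1-u)\psi_\omega(u),\qquad \Var X(u)\le CV(u),\label{eq:X}\\
\E W(u)=m(ru),\qquad \Var W(u)\le CV(u)/\pi,\label{eq:W}\\
\E\Big[\sup_{v_0\le u\le v_1}\big(F(u)-F(v_0)\big)^2\Bigm|\omega\Big]\le16\sum_ik_i^2\,\Prob(v_0<T_i\le v_1\mid\omega).\label{eq:max}
\end{gather}
\end{lemma}

\begin{proof}
Let $U(s)$ be the number of unpaired terminals after busy time $s$. It starts at $\ell$ and decreases by two at rate $(U-1)_+$. So $U(s)=\ell-2\int_0^s(U-1)_++Z(s)$ for a martingale $Z$ with $\E Z(s)^2\le4\ell s$. Solving this linear equation gives
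\[
|U(s)-\ell\me^{-2s}|\le2s+2\sup_{s'\le s}|Z(s')|.
\]
Since $A(u)=U(t-\iota(u))-S(u)$ and $t\le Cu$, Doob's inequality gives \eqref{eq:A} and the bound on $\xi^*$.

The means in \eqref{eq:X} and \eqref{eq:W} are immediate. For $\Var X$, apply Lemma~\ref{lem:var} to $\omega$, with one half-edge and weight one at each terminal and none elsewhere. For $\Var W$, apply it to $G$ with $h=ru$.

Finally, given $\omega$, $F(u)-F(v_0)$ is a centered sum of the independent processes $k_i\mathbf 1\{v_0<T_i\le u\}$. Symmetrization by independent signs costs a factor four. Given the $T_i$, order the terms by $T_i$ and apply Doob's inequality, which costs another factor four.
\end{proof}

Since $m(h)\le\ell(\varphi(h)+h)$, we have
\begin{equation}\label{eq:m1}
m(ru)\le2\ell u/r\qquad\text{whenever }\psi(u)\le0.
\end{equation}
In particular $M\le2\Xi$. As $m$ is concave and increasing with $m(0)=0$, it follows that
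\begin{equation}\label{eq:m2}
|m(ru)-M|\le4\ell|u-\sigma|/r\qquad\text{for }u\ge\sigma/2.
\end{equation}
We also note that $V(\sigma)/\pi\le C\Delta^2$, because $\ell\delta^2\ge1$.

We realize the rings in the idle periods through independent rate-one exponential variables $\zeta_x$, one for each terminal. Terminal $x$ rings when the total idle time reaches $\zeta_x$. This does not change the law of the process. Given the $\zeta_x$ and $\omega$, the pairing is still uniform, so the $\zeta_x$ are independent of the exploded graph.

Call a component \emph{$\eta$-seeded} if it contains a terminal with $\zeta_x\le\eta$. The components that have been started by $u$ are exactly the $\iota(u)$-seeded ones. If $\iota(u)>\eta$, then all $\eta$-seeded components have been fully explored by $u$.

\begin{lemma}\label{lem:seed}
Let $\mathscr G$ be generated by the pairing and the percolated HCM, and let $\eta\le1$. Let $I_j$ be the indicator that an attached terminal of $\cl_j$ has $\zeta_x\le\eta$. Given $\mathscr G$, the $I_j$ have nonpositive pairwise covariances, and
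\[
\Prob(I_j=0\mid\mathscr G)\le\exp\big(-r\eta\,w(\cl_j)/8\big).
\]
\end{lemma}

\begin{proof}
Given $\mathscr G$, the attachments on different inter-community edges are independent. A retained edge has both terminals attached. A deleted edge has at most one, and each of the two is attached with probability $r(1-r)/(1-r^2)\ge r/2$. So every inter-community edge incident to $\cl_j$ causes $I_j=1$ with probability at least $r\eta/4$. There are at least $w(\cl_j)/2$ such edges.

An edge between two different clusters is deleted, so it seeds at most one of them in this way. Taking the product over the edges gives $\Prob(I_i=I_j=0\mid\mathscr G)\le\Prob(I_i=0\mid\mathscr G)\Prob(I_j=0\mid\mathscr G)$ for $i\ne j$.
\end{proof}

\subsection{Seeded clusters and the giant: Proof of Theorem~\ref{thm:size}}

\begin{lemma}\label{lem:upper}
Let $\eta=1/(\ell\delta)$. The total weight of the $\eta$-seeded components is at most $M+\OP(\Delta)$.
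\end{lemma}

\begin{proof}
Fix a large $a$ and put $u=\sigma+a\delta$. This is admissible, because $\delta\to0$ by Lemma~\ref{lem:basic}(iv). Concavity and Lemma~\ref{lem:basic}(ii) give $\ell\psi(u)\le-a/\delta$. Also $V(u)\le(1+a)V(\sigma)\le Ca/\delta^2$.

By Chebyshev's inequality, $X(u)+\xi(u)\le-ca/\delta$ with probability at least $1-C/a$. Since $A(u)\ge0$, \eqref{eq:A} then gives $\me^{2\iota(u)}-1\ge ca\eta$. As $\eta\le\delta\le1$, this forces $\iota(u)>\eta$ when $a$ is large. The seeded weight is then at most $W(u)$. By \eqref{eq:W} and \eqref{eq:m2}, $W(u)=M+\OP(\Delta)$ for each fixed $a$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $w(\cl_1)\ge M-\OP(\Delta)$.
\end{lemma}

\begin{proof}
This is trivial when $\Lambda$ is bounded, since $M\le2\sqrt\Gamma\Delta$. By passing to subsequences we may assume $\Lambda\to\infty$, so that $\delta=o(\sigma)$. Fix $a\ge1$, and put $u_0=a\delta$ and $u_1=\sigma-a\delta$. We first show that
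\begin{equation}\label{eq:busy}
\Prob\big(A(u)>0\text{ for all }u\in[u_0,u_1]\big)\ge1-C/a-o(1).
\end{equation}

By Lemma~\ref{lem:basic}(i) and (ii), for $u\le\sigma$,
\[
\ell\psi(u)\ge\frac{u}{\sigma^2}\Big(\Lambda\frac{\sigma-u}{\sigma}-1\Big).
\]
At $u=u_1$ and $u=\sigma/2$ the variance of $\ell\psi_\omega(u)$ is at most $C/\delta^2$, by \eqref{eq:X}. So, with probability at least $1-C/a^2-C/\Gamma$,
\[
\ell\psi_\omega(u_1)\ge a/(4\delta)\qquad\text{and}\qquad \ell\psi_\omega(\sigma/2)\ge\sigma/(8\delta^2).
\]
Call such $\omega$ good. For good $\omega$, concavity gives $\ell\psi_\omega\ge a/(4\delta)$ on $[\sigma/2,u_1]$, and $\ell\psi_\omega(u)\ge u/(4\delta^2)$ for $u\le\sigma/2$. Moreover, for $v\le\sigma/2$ and $u\in[v/2,v]$,
\[
\frac{\psi_\omega(u)}{u}\ge\int_u^{u_1}\frac{\beta_\omega(s)}{s^2}\,ds\ge\int_v^{3v/2}\frac{\beta_\omega(v)}{s^2}\,ds=\frac{\beta_\omega(v)}{3v}.
\]
Hence $\E[X(u)\mid\omega]\ge c\max\{\ell\beta_\omega(v),v/\delta^2\}$ on $[v/2,v]$.

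Next we bound the fluctuations. Let $v\le\sigma$. Both $\Var(F(v/2)\mid\omega)$ and the right side of \eqref{eq:max} for the interval $[v/2,v]$ are at most $C\sum_ik_i^2\me^{-k_iv/2}(1\wedge k_iv)$. By \eqref{eq:moment},
\begin{equation}\label{eq:dyadic}
\E\Big[\sup_{v/2\le u\le v}F(u)^2+\xi^*(v)^2\Bigm|\omega\Big]\le CV_\omega(v).
\end{equation}
Recall that $A\ge X-\xi^*$. For good $\omega$ and $v\le\sigma/2$, the conditional probability that $A$ vanishes somewhere in $[v/2,v]$ is therefore at most
\[
C\,\frac{\ell\beta_\omega(v)/v+\ell v}{\max\{\ell\beta_\omega(v),v/\delta^2\}^2}\le C\Big(\frac{\delta^2}{v^2}+\frac{\ell\delta^4}{v}\Big).
\]
Since $\ell\delta^3\le C$, the sum of these bounds over $v=\sigma2^{-j}\ge u_0$, $j\ge1$, is at most $C/a$. For the remaining interval $[\sigma/2,u_1]$, take expectations in \eqref{eq:dyadic} with $v=\sigma$. The probability that $\omega$ is good and $A$ vanishes in this interval is at most $C\delta^2V(\sigma)/a^2\le C/a^2$. This proves \eqref{eq:busy}.

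On the event in \eqref{eq:busy}, a single component contains all blocks awake at $u_1$, except those in components completed before $u_0$. By \eqref{eq:W} and \eqref{eq:m2}, $W(u_1)=M+\OP(\Delta)$. It remains to show that the completed components have total weight $\OP(\Delta)$.

Their terminals are all paired, and the expected number of terminals paired by $u_0$ is at most $C\ell u_0$. Call a local cluster with $k$ half-edges \emph{thin} if fewer than $rk/2$ of its terminals are attached. A local cluster that is not thin has weight at most $2/r$ times its number of attached terminals. So these local clusters contribute $\OP(\ell u_0/r)$.

By the Chernoff bound, a local cluster is thin and awake at $u_0$ with probability at most $\me^{-rk/8}\,u_0rk/2\le Cu_0$. So the thin ones contribute $\OP(\ell u_0)$. Since $\ell u_0/r=a\Delta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
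The bound on $\Delta$ is Lemma~\ref{lem:basic}(iv). Write $x_j=w(\cl_j)$, and apply Lemma~\ref{lem:seed} with $\eta=1/(\ell\delta)$, so that $r\eta=1/\Delta$. For every $j$,
\[
\E[x_j(1-I_j)]\le\sup_{x\ge0}x\me^{-x/(8\Delta)}\le C\Delta.
\]
Lemma~\ref{lem:upper} gives $\sum_jx_jI_j\le M+\OP(\Delta)$. Combining these facts with Lemma~\ref{lem:lower}, we obtain in turn
\[
x_1=M+\OP(\Delta),\qquad Y:=\sum_{j\ge2}x_jI_j=\OP(\Delta),\qquad x_2=\OP(\Delta).
\]

Let $y_j=x_j\wedge\Delta$. Given $\mathscr G$, the sum $\sum_{j\ge2}y_jI_j\le Y$ has mean $\mu\ge c\sum_{j\ge2}y_j^2/\Delta$ and variance at most $\Delta\mu$. Hence $\Prob(Y\ge\mu/2\mid\mathscr G)\ge1-4\Delta/\mu$, and therefore $\mu=\OP(\Delta)$. Finally,
\[
\sum_{j\ge2}x_j^2\le(1\vee x_2/\Delta)^2\sum_{j\ge2}y_j^2=\OP(\Delta^2).\qedhere
\]
\end{proof}

\section{The critical window}

\subsection{Location of the window: Proof of Theorem~\ref{thm:window}}\label{sec:loc}
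In this section $w=d$ and $\pi\ge\eps$, so that $\Xi\asymp\ell\sigma$.

Suppose first that $\Lambda\to\infty$. Then $2\Xi\ge M\ge\ell\varphi(h_*)=\Xi(1-1/(\ell\sigma^2))$, and $\ell\sigma^2\ge\Gamma\to\infty$. Since $\Delta=o(\Xi)$, Theorem~\ref{thm:size} shows that $w(\cl_1)/M$ and $w(\cl_1)/R$ tend to one in probability, and that $R=\TP(\Xi)$.

From now on let $\Lambda$ be bounded. Then $\sigma\asymp\delta\to0$ and $\ell\sigma\ge\sqrt\ell\to\infty$. Theorem~\ref{thm:size} gives $R=\OP(\ell\sigma)$.

\begin{lemma}\label{lem:osc}
For fixed $s>0$ we have $\iota(s\sigma)=\OP(1/(\ell\sigma))$. Moreover, uniformly in $\theta\in(0,1]$,
\[
\sup_{s\sigma\le u\le(s+\theta)\sigma}|X(u)-X(s\sigma)|=\OP(\sqrt\theta/\sigma).
\]
\end{lemma}

\begin{proof}
Let $Y=\sigma\sum_ik_i(1\wedge\sigma k_i)^2$. By \eqref{eq:moment}, $\E Y\le C\sigma^2V(\sigma)=O(1)$. Separating the blocks with $\sigma k_i\le1$ from the others gives $\sum_i(\sigma k_i)^3\le Y+Y^3=\OP(1)$.

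The function $f(u)=\E[X(u)\mid\omega]=\ell(1-u)^2-\sum_ik_i(1-u)^{k_i}$ satisfies $f(0)=0$ and $|f''|\le3\sum_ik_i^3$. By \eqref{eq:X}, $f(\sigma)=\OP(1/\sigma)$. Hence $\sup|f'|=\OP(\sigma^{-2})$ on $[0,(s+1)\sigma]$. The right side of \eqref{eq:max} is at most $16(v_1-v_0)\sum_ik_i^3$. These bounds give the second claim, and also $\sup_{u\le s\sigma}|X(u)|=\OP(1/\sigma)$.

Furthermore, $\xi^*(s\sigma)=\OP(\sqrt{\ell\sigma})=\OP(1/\sigma)$. The continuous function $\iota$ increases only when $A=0$, so \eqref{eq:A} gives the first claim.
\end{proof}

Let $D(\eta)$ be the number of terminals in $\eta$-seeded components. Let $Q$ be the sum, over the components of the exploded graph, of the squared numbers of terminals.

\begin{lemma}\label{lem:rest}
Both $Q$ and $R_2^2:=\sum_{j\ge2}w(\cl_j)^2$ are $\TP(\ell^2\sigma^2)$.
\end{lemma}

\begin{proof}
The component that contains $\cl_j$ has at most $2w(\cl_j)$ terminals. Every other component is a pair of detached terminals. Since $R^2\ge\ell$, we get $Q\le4R^2+2\ell\le6R^2$, and the upper bounds follow. Let $Q_2$ be $Q$ with the component of $\cl_1$ left out. W.h.p.\ $R_2^2\ge\ell-w(\cl_1)\ge\ell/2$, and then $Q_2\le8R_2^2$. So it suffices to bound $Q_2$ from below.

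We have $D(\iota(u))\ge\ell-S(u)$, which stochastically dominates $\Bin(\ell,u)$. Let $\theta>0$. Take $u=s\sigma$ with $s$ large, and use Lemma~\ref{lem:osc} and $w(\cl_1)=\OP(\ell\sigma)$. We find a constant $a$ such that
\[
D\big(a/(\ell\sigma)\big)-2w(\cl_1)\ge\ell\sigma
\]
with probability at least $1-\theta$. Given the exploded graph, the components other than that of $\cl_1$ contribute at most $aQ_2/(\ell\sigma)$ to the mean of $D(a/(\ell\sigma))$. Markov's inequality now gives $\Prob(Q_2\le\theta\ell^2\sigma^2/a)\le2\theta$.
\end{proof}

\begin{lemma}\label{lem:sub}
If $\Lambda\to0$, then $w(\cl_1)=\oP(\Xi)$.
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$ and put $u=s\sigma$. Lemma~\ref{lem:basic} gives $\ell\psi(u)\le-(s-\Lambda)/\sigma$ and $V(u)=o(\sigma^{-2})$. So w.h.p.\ $X(u)+\xi(u)\le-s/(2\sigma)$, and then \eqref{eq:A} gives $\iota(u)>\eta:=s/(8\ell\sigma)$. By \eqref{eq:W} and \eqref{eq:m1}, w.h.p.\ $W(u)<3s\Xi$. Thus w.h.p.\ no cluster of weight at least $3s\Xi$ is $\eta$-seeded.

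On the event $w(\cl_1)\ge3s\Xi$, however, Lemma~\ref{lem:seed} shows that $\cl_1$ is $\eta$-seeded with conditional probability at least $1-\me^{-3s^2/64}$. Hence this event has probability $o(1)$.
\end{proof}

\begin{lemma}\label{lem:crit}
If $\Lambda\ge\Lambda_0$ for a constant $\Lambda_0>0$, then $w(\cl_1)$ is not $\oP(\Xi)$.
\end{lemma}

\begin{proof}
Suppose that it is. We show that $X$ is then nearly linear on the scale $\sigma$, and that this contradicts the curvature of its mean.

The largest number $D_{\max}$ of terminals in a component is $\oP(\ell\sigma)$. Given the exploded graph, $D(\eta)$ has mean $\eta Q(1-O(\eta D_{\max}))$ and variance at most $\eta D_{\max}Q$. Since $D$ is monotone, for every fixed $a$,
\[
\sup_{\eta\le a/(\ell\sigma)}|D(\eta)-\eta Q|=\oP(\ell\sigma).
\]
Fix $s>0$ and let $u=s\sigma$. The number of terminals paired by $u$ is within $D_{\max}$ of $D(\iota(u))$. By the proof of Lemma~\ref{lem:expl}, it also equals $2\ell(u-\iota(u))+\oP(\ell\sigma)$. With Lemmas~\ref{lem:osc} and~\ref{lem:rest}, we conclude that
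\[
\iota(s\sigma)=\frac{\kappa s+\oP(1)}{\ell\sigma},\qquad\text{where}\quad \kappa=\frac{2\ell^2\sigma^2}{Q+2\ell}=\TP(1).
\]

For fixed $\theta\in(0,1]$, the interval $[s\sigma,(s+\theta)\sigma]$ therefore contains an idle time w.h.p. Evaluate \eqref{eq:A} at that time, use Lemma~\ref{lem:osc}, and let $\theta\downarrow0$. This gives
\[
|X(s\sigma)+2\kappa s/\sigma|\le\xi^*((s+1)\sigma)+\oP(1/\sigma).
\]
Applying this with $s$ and with $2s$, we find for $s\ge1$ that
\begin{equation}\label{eq:linear}
2X(u)-X(2u)\le3\xi^*(3u)+\oP(1/\sigma).
\end{equation}

On the other hand, Lemma~\ref{lem:basic}(i) gives $2\psi(u)-\psi(2u)\ge\beta(u)$ and $\ell\beta(u)\ge\Lambda_0/\sigma$. It also shows that $\ell\psi(u)$ and $\ell\psi(2u)$ are $O(1/\sigma)$ for fixed $s$. So the left side of \eqref{eq:linear} has mean at least $(1-o(1))\ell\beta(u)$.

Moreover $u|\psi(u)|=o(\beta(u))$, so Lemma~\ref{lem:basic}(iii) gives $u^2\le C\beta(u)$, with $C$ independent of $s$. Consequently,
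\[
\frac{V(3u)}{(\ell\beta(u))^2}\le\frac{C}{\ell u\beta(u)}\le\frac{C}{s\Lambda_0}.
\]
Choose $s$ large. By Lemma~\ref{lem:expl} and Chebyshev's inequality, with probability at least $1/2$,
\[
2X(u)-X(2u)-3\xi^*(3u)\ge\ell\beta(u)/2\ge\Lambda_0/(2\sigma).
\]
This contradicts \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Every subsequence has a further subsequence along which $\Lambda\to\infty$, $\Lambda\to0$ or $\Lambda\asymp1$. The first case was treated at the start of this section. In the other two, Lemma~\ref{lem:rest} shows that $R$ and $R_2$ are $\TP(\Xi)$, so that $w(\cl_1)/R$ does not tend to one. By Lemmas~\ref{lem:sub} and~\ref{lem:crit}, it tends to zero in the second case and not in the third.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ER}]
When $\Lambda\asymp1$, Lemma~\ref{lem:basic}(iii) at $u=\sigma$ gives $h_*^2=O(b(h_*))$. By \eqref{eq:moment}, the function $J(h)=\ell h\,\E(1\wedge h(K+1))^2$ then satisfies $J(h_*)\asymp1$. Now $J(h)/h$ is nondecreasing, $J(h)/h^3$ is nonincreasing, and
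\[
J(\ell^{-1/3})=\E\big[((K+1)\wedge\ell^{1/3})^2\big]\ge1.
\]
So $h_*\asymp\ell^{-1/3}$ if and only if $J(\ell^{-1/3})=O(1)$, and $h_*=o(\ell^{-1/3})$ if $J(\ell^{-1/3})\to\infty$.
\end{proof}

\subsection{Width of the window: Proof of Theorem~\ref{thm:speed}}\label{sec:speed}
We write $p$ for the retention probability inside $G$, and $\partial_p$ for derivatives through the law of $K$. Let $P_j=\Prob(K\ge j)$.

\begin{lemma}\label{lem:russo}
If all $d_v\ge1$ and $p\in[\eps,1-\eps]$, then $0\le\partial_pP_j\le Cj^{2/3}P_j+Cj\me^{-2\eps j^{1/3}}$.
\end{lemma}

\begin{proof}
Explore the local cluster of a half-edge $x$ by querying, one at a time, edges from a reached vertex to an unreached vertex. Stop when $j$ other half-edges have been found or when the cluster is exhausted. Each open query finds at least one new half-edge, so at most $j$ queries are open.

Let $Z$ be the number of open queries minus $p$ times the number of queries. Differentiating the probabilities of the possible sequences of answers gives
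\[
p(1-p)\,\partial_pP_j=\E[Z;K\ge j].
\]
We have $Z\le j$, and $Z>0$ implies that there are fewer than $j/p$ queries. Hoeffding's inequality \cite{Hoeffding} states that the maximum of the first $k$ centered Bernoulli partial sums exceeds $y$ with probability at most $\me^{-2y^2/k}$. Hence $\Prob(Z>j^{2/3})\le\me^{-2pj^{1/3}}$. Split the expectation at $Z=j^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Write $h=h_*$, $b=b(h)$ and $B=1+b/h^2$. By \eqref{eq:state} and \eqref{eq:series},
\[
\sum_j(1-h)^{j-1}P_j\le C,\qquad \sum_jj(1-h)^{j-1}P_j\le CB.
\]
Lemma~\ref{lem:russo} and H\"older's inequality therefore give
\begin{equation}\label{eq:dphi}
\partial_p\varphi\le ChB^{2/3}.
\end{equation}
For $j\ge2$ we have $j^{2/3}(1-h)^{j-2}\le Ch^{-2/3}(1-h/2)^{j-2}$. Together with $b(h/2)\le b$, Lemma~\ref{lem:russo} then gives
\begin{equation}\label{eq:db}
\partial_pb\le Ch^{-2/3}b+Ch^2.
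\end{equation}

Let $\gamma=\pi\Gamma/(\ell h^2)$. By Lemma~\ref{lem:basic}(ii), $\gamma=1/(\ell\delta^2)\le1$, and in particular $h\ge c\ell^{-1/2}$. We have $\Gamma\ge\ell h^3(B-1)$ by definition, and $\Gamma\ge c\ell h^3$ by the proof of Lemma~\ref{lem:basic}(iv). Thus $\gamma\ge chB$. Since also $\gamma\ge\eps/(\ell h^2)$, a weighted geometric mean gives $\gamma\ge cB^{2/3}\ell^{-1/3}$.

Differentiate \eqref{eq:state} with respect to $\pi$, using $h\,\partial_h\varphi=\varphi-b$. This yields
\[
\Big(\gamma+\frac{\pi}{\ell h^2}\Big)h'=\frac h\pi+\pi\,\partial_p\varphi\le ChB^{2/3}.
\]
The two lower bounds on $\gamma$ now give
\[
0\le h'\le C\qquad\text{and}\qquad h'/h\le C\ell^{1/3}.
\]

Since $w\le d$, we have $0\le\partial_pm\le\ell\,\partial_p\varphi\le C\ell hB\le C\ell$. By concavity, $0\le\partial_hm\le M/h\le2\ell/\pi$. So $0\le M'\le C\ell$. Finally, $h\,\partial_hb\le2b$, and \eqref{eq:db} gives
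\[
0\le\Lambda'\le3\Lambda h'/h+Ch^{-2/3}\Lambda+C\ell h^3\le C\ell^{1/3}(1+\Lambda).\qedhere
\]
\end{proof}

\begin{remark}
The explicit form of the window in \cite[Section~3.2]{meso} assumes convergence of $\E[D_n^2S_n]$, where $D_n$ and $S_n$ are the degree and size of a uniform community. The authors ask whether this is necessary. It is not.

Run the exploration of Lemma~\ref{lem:russo} to exhaustion in a community with $s$ vertices and $d$ half-edges. Fewer than $s$ queries are open, so Wald's identities give $\E Z^2\le s$. The probability that two given half-edges are connected thus has derivative at most $\sqrt s/(p(1-p))$. Summing over pairs gives the bound $Cd^2\sqrt s\le C(d^3+ds)$. This can replace the bound $Cd^2s$ in their dominated convergence argument, and convergence of $\E[D_n^3]$ and $\E[D_nS_n]$ is among their standing assumptions.
\end{remark}

\begin{example}[A tree-shaped community]\label{ex:tree}
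Fix $\pi\in(4^{-1/3},2^{-1/2})$ and let $d\equiv1$. Let $G$ consist of a complete binary tree of depth $H$, with $n_0$ vertices, together with some isolated vertices. The HCM has maximal degree four. The quantities $\Phi=N\varphi(y)$ and $Nb(y)$ do not depend on the number of isolated vertices. We evaluate them at $y=(2\pi)^{-H}$.

There are $2^{H-j}$ vertices at height $j$. The open subtree below each of them is a supercritical Galton--Watson tree cut at depth $j$. Its size has $k$th moment of order $(2\pi)^{jk}$ for $k\le3$. Since $(2\pi)^2<2<(2\pi)^3$, summing over $j$ gives $\Phi=O(y2^H)$ and $Nb(y)=O(1/y)$. The cluster of the root alone shows that $Nb(y)\asymp1/y$. Counting pairs at distance at most two shows that $\pi\Phi/y\ge(2\pi^2+3\pi^3-o(1))n_0>n_0$.

We may therefore choose the number of isolated vertices so that $N$ is an even integer nearest to $\pi\Phi/y+\pi/y^2$. Then $N\asymp2^H$. The function $h\mapsto Nh(h-\pi\varphi(h))/\pi$ equals $1+o(1)$ at $y$, and its ratio to $h^2$ is nondecreasing. Hence $h_*/y\to1$. It follows that $\Lambda\asymp1$, so the network is critical, and its critical clusters have scale
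\[
\Xi\asymp N^{\log_2(1/\pi)}.
\]
As $\pi$ varies, this exponent takes every value in $(1/2,2/3)$.
\end{example}

\section{Conclusion}
Equation \eqref{eq:state} determines the giant, the critical window and the scale of the critical clusters for arbitrary communities. It shows that the Erd\H{o}s--R\'enyi exponents bound those of every graph with an added random matching.

We have determined orders of magnitude in the window, but not limit laws. Theorem~\ref{thm:size} allows $\pi\to0$, whereas Theorems~\ref{thm:window} and~\ref{thm:speed} assume that $\pi$ is bounded below. Our probability bounds also concern one value of $\pi$ at a time. It remains open whether the bound $\OP(N^{2/3})$ on the second largest cluster holds simultaneously for all $\pi\in[\eps,1-\eps]$ in the monotone coupling.

\end{document}
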